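# Rotation number and gap labels for block Jacobi operators, by completing squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wu proved that the fibered rotation number of an ergodic Schrödinger operator with $m\times m$ matrix coefficients equals $m(1-\mathcal N)$, where $\mathcal N$ is the integrated density of states. They deduced that, in spectral gaps, $m\mathcal N$ lies in the Schwartzman group. We give short, self-contained proofs of both theorems in full generality, working at one fixed energy. The first reduces to the identity $\arctan x+\arctan(1/x)=\frac\pi2\operatorname{sgn}x$ and to completing squares. The second then needs one application of the resolvent and a dimension count.

## 1. The theorems

Let $T$ be a homeomorphism of a compact metric space $\Theta$, and let $\mu$ be an ergodic Borel probability measure. Let $\mathrm{Her}_m$ denote the Hermitian $m\times m$ matrices. Given a continuous $f:\Theta\to\mathrm{Her}_m$ and $C\in\mathrm{GL}_m(\mathbb C)$, define on $\ell^2(\mathbb Z,\mathbb C^m)$

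$$
(H_\theta u)_n=C^*u_{n-1}+f(T^n\theta)u_n+Cu_{n+1}.
$$

Write $\Sigma_\mu$ for the almost sure spectrum and $H_{\theta,n}$ for the restriction of $H_\theta$ to the sites $0,\dots,n-1$. The density of states measure $\kappa$ and its distribution function $\mathcal N$ are defined by

$$
\int q\,d\kappa=\frac1m\int\operatorname{tr}\,q(H_\theta)_{00}\,d\mu(\theta),\qquad \mathcal N(E)=\kappa((-\infty,E]),
$$

where double subscripts denote $m\times m$ blocks. For a Hermitian matrix $Z$, let $\operatorname{ind}Z$ be its number of negative eigenvalues, counted with multiplicity.

**The cocycle.** For $E\in\mathbb R$, a formal solution of $H_\theta u=Eu$ satisfies

$$
\binom{Cu_{n+1}}{u_n}=A_E(T^n\theta)\binom{Cu_n}{u_{n-1}},\qquad
A_E(\theta)=\begin{pmatrix}(E-f(\theta))C^{-1}&-C^*\\ C^{-1}&0\end{pmatrix}.
$$

These matrices preserve the nondegenerate form $\omega((x,y),(x',y'))=x^*y'-y^*x'$ on $\mathbb C^{2m}$. They therefore act by homeomorphisms on the space $\mathrm{Lag}$ of $m$-dimensional subspaces on which $\omega$ vanishes.

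We write an element of $\mathrm{Lag}$ as $[X:Y]$, the column space of a rank $m$ matrix $\binom XY$ with square blocks and $X^*Y=Y^*X$. Since $(X\pm iY)^*(X\pm iY)=X^*X+Y^*Y>0$, the formula

$$
D[X:Y]=\frac{\det(X+iY)}{\det(X-iY)}
$$

defines a continuous map $D:\mathrm{Lag}\to S^1$.

**The rotation number.** A *lift* of $A_E$ is a continuous function $F:\Theta\times\mathrm{Lag}\to\mathbb R$ with

$$
e^{2\pi iF(\theta,\Lambda)}=D(A_E(\theta)\Lambda)/D(\Lambda).\tag{1}
$$

Lifts exist because the right side is homotopic to the constant $1$. To see this, deform $E-f$ to $0$, then $C$ to $I$ in $\mathrm{GL}_m(\mathbb C)$, and then rotate $\begin{pmatrix}0&-I\\ I&0\end{pmatrix}$ to the identity.

Put $\Lambda_0=\Lambda$, $\Lambda_{k+1}=A_E(T^k\theta)\Lambda_k$, and

$$
F_n(\theta,\Lambda)=\sum_{k=0}^{n-1}F(T^k\theta,\Lambda_k).
$$

The *fibered rotation number* $\operatorname{rot}(E)$ is the almost sure limit of $F_n/n$, taken modulo the group $\mu(C(\Theta,\mathbb Z))=\{\int p\,d\mu: p\in C(\Theta,\mathbb Z)\}$. We do not assume that this limit exists.

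This is the definition of Li and Wu [1, §3]. They write $(X+iY)(X-iY)^{-1}=e^{2\pi ix}S$ with $S\in\mathrm{SU}(m)$ and average the increment of $mx$. Since $D=e^{2\pi imx}$, that increment satisfies (1).

**Theorem A** ([1, Theorem 1.7], with a finite-volume estimate). *For every $E\in\mathbb R$ and every lift $F$ of $A_E$, there is $p\in C(\Theta,\mathbb Z)$ such that, for all $\theta$, $\Lambda$ and $n\ge1$,*

$$
\Big|F_n(\theta,\Lambda)-\sum_{k=0}^{n-1}p(T^k\theta)-\operatorname{ind}(E-H_{\theta,n})\Big|\le 2m.\tag{2}
$$

*For almost every $\theta$, uniformly in $\Lambda$,*

$$
\frac1nF_n(\theta,\Lambda)\longrightarrow m(1-\mathcal N(E))+\int p\,d\mu.\tag{3}
$$

*The convergence is also uniform in $\theta$ if $T$ is uniquely ergodic. In particular,*

$$
\operatorname{rot}(E)=m(1-\mathcal N(E))\mod\mu(C(\Theta,\mathbb Z)),
$$

*and each continuous branch of $\operatorname{rot}$ differs from the continuous function $m(1-\mathcal N)$ by a constant in this group.*

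**The Schwartzman group.** The suspension $\widehat\Theta=\Theta\times[0,1]/((\theta,1)\sim(T\theta,0))$ carries the translation flow and the measure $\mu\times dt$. For a continuous $\phi:\widehat\Theta\to S^1$, the quantity $\frac1{2\pi}\arg\phi$ grows at the same asymptotic rate along almost every flow line. The *Schwartzman group* $\mathfrak A(\Theta,T,\mu)$ is the set of these rates as $\phi$ varies [2].

**Theorem B** ([1, Theorem 1.1]). *If $\operatorname{supp}\mu=\Theta$ and $E\in\mathbb R\setminus\Sigma_\mu$, then*

$$
m\mathcal N(E)\in\mathfrak A(\Theta,T,\mu)\cap[0,m].
$$

## 2. Previous proofs, and what is new

The scalar theory is due to Johnson–Moser [3], Delyon–Souillard [4] and Johnson [5]. Damanik–Fillman [6] give a detailed account of the discrete case, and Damanik–Fillman–Zhang [7] treat scalar Jacobi matrices.

For general $m$, Theorems A and B are due to Li and Wu [1]. Their proof uses:

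1. the singular value decomposition in $\mathrm U(m,m)$, to show that the rotation number is independent of $\Lambda$;
2. continuous eigenphases and their monotonicity in $E$;
3. the identification of eigenphase crossings with eigenvalues, including multiplicities;
4. uniform asymptotics of an interpolating symplectic path as $E\to+\infty$;
5. for Theorem B, the theorem of Haro and Puig [8] that the cocycle is uniformly hyperbolic off the spectrum.

There are two other routes in the literature. Schulz-Baldes [9] proved a matrix oscillation theorem and a formula for the density of states, using monotonicity in $E$ and a homotopy argument. Schulz-Baldes and Urban [10] relate this to oscillation in space, through Morse indices and interpolating paths of unitaries. Separately, gap labelling can be obtained from the $K$-theory of crossed products [11, 12], by way of the Pimsner–Voiculescu exact sequence.

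**What is new here is the proof.** It uses none of items 1–5, and no oscillation theorem, Maslov index or $K$-theory. It rests on two observations.

- On one connected dense chart of $\mathrm{Lag}$, every lift is given by a closed formula whose sums telescope. Inequality (2) is a closed condition on $\Lambda$, so orbits that leave the chart never need to be examined. This replaces items 1–4.
- In a gap, the resolvent gives an explicit continuous projection onto an invariant Lagrangian subspace. No rate of decay is needed. This replaces item 5.

The ingredients are classical. Computing the inertia of a tridiagonal matrix by a continued fraction goes back to Sylvester; see [13, §1.5]. For links between such signature counts and the Maslov index, see [10, 13, 14, 15]. The projection in §4 is a discrete Calderón projector. Applying the Schwartzman construction to an invariant section is Johnson's idea [5].

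Sections 3 and 4 contain the complete proofs. Beyond elementary linear algebra, topology and operator theory, they use only the ergodic theorem and polynomial approximation.

## 3. Proof of Theorem A

### Step 1. The lift in a chart

Let

$$
U=\{[I:M]:M\in\mathrm{Her}_m\}=\{[X:Y]\in\mathrm{Lag}:\det X\ne0\}.
$$

This set is open. It is also dense: the polynomial $\det(X+tY)$ is nonzero at $t=i$, so $[X+tY:Y]\in U$ for all but finitely many real $t$. By the definition of $A_E$,

$$
A_E(\theta)[I:M]=[Z:I],\qquad Z=E-f(\theta)-C^*MC.\tag{4}
$$

Put $a(M)=\frac1\pi\operatorname{tr}\arctan M$, so that $|a(M)|<m/2$. Diagonalizing and using $\frac{1+ix}{1-ix}=e^{2i\arctan x}$ gives

$$
D[I:M]=e^{2\pi i\,a(M)},\qquad D[Z:I]=e^{2\pi i\,(m/2-a(Z))}.
$$

Hence (1) yields

$$
F(\theta,[I:M])=\frac m2-a(Z)-a(M)+p,\tag{5}
$$

where $p$ is a continuous integer-valued function of $(\theta,M)$. Since $\mathrm{Her}_m$ is connected, $p=p(\theta)$. The function $F-p$ is again a lift, so it suffices to prove (2) and (3) when $p=0$.

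### Step 2. Telescoping

Fix $\theta$ and $n$. The set of $\Lambda$ for which $\Lambda_0,\dots,\Lambda_n$ all lie in $U$ is a finite intersection of open dense sets. Since $F_n$ is continuous and $\operatorname{ind}(E-H_{\theta,n})$ does not depend on $\Lambda$, it suffices to prove (2) on this set.

Write $\Lambda_k=[I:M_k]$. By (4), for $0\le k<n$ the matrix

$$
Z_k=E-f(T^k\theta)-C^*M_kC
$$

is invertible, and $M_{k+1}=Z_k^{-1}$. The identity $\arctan x+\arctan(1/x)=\frac\pi2\operatorname{sgn}x$ gives

$$
a(Z_k)+a(M_{k+1})=\frac m2-\operatorname{ind}Z_k .
$$

So (5) becomes $F(T^k\theta,\Lambda_k)=\operatorname{ind}Z_k+a(M_{k+1})-a(M_k)$. Summing over $k$,

$$
\Big|F_n(\theta,\Lambda)-\sum_{k=0}^{n-1}\operatorname{ind}Z_k\Big|=|a(M_n)-a(M_0)|<m.\tag{6}
$$

### Step 3. Completing squares

For $u=(u_0,\dots,u_{n-1})\in(\mathbb C^m)^n$, put $u_n=0$ and

$$
w_k=u_k-M_{k+1}Cu_{k+1},\qquad b_k=(Cu_k)^*M_k(Cu_k).
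$$

Since $Z_kM_{k+1}=I$,

$$
w_k^*Z_kw_k=u_k^*(E-f(T^k\theta))u_k-2\operatorname{Re}(u_k^*Cu_{k+1})+b_{k+1}-b_k .
$$

Summing over $k$,

$$
\sum_{k=0}^{n-1}w_k^*Z_kw_k=u^*(E-H_{\theta,n})u-b_0 .
$$

The map $u\mapsto w$ is block triangular with identity diagonal, hence invertible. By the law of inertia, the form on the left has index $\sum_k\operatorname{ind}Z_k$. It agrees with the form of $E-H_{\theta,n}$ on the subspace $\{u_0=0\}$, which has codimension $m$. The index is the largest dimension of a negative definite subspace, so

$$
\Big|\sum_{k=0}^{n-1}\operatorname{ind}Z_k-\operatorname{ind}(E-H_{\theta,n})\Big|\le m.
$$

Together with (6), this proves (2).

### Step 4. The limit

To get (3) from (2), we need only the standard finite-volume description of $\mathcal N$:

$$
\frac1n\operatorname{ind}(E-H_{\theta,n})\longrightarrow m(1-\mathcal N(E))\tag{7}
$$

almost everywhere, and uniformly if $T$ is uniquely ergodic. We recall its proof.

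First, $\kappa$ has no atoms. The orthogonal projection $P_\theta$ onto $\ker(H_\theta-E)$ has rank at most $2m$, because two consecutive values determine a solution. Also $(P_\theta)_{kk}=(P_{T^k\theta})_{00}$. Summing traces over $0\le k<n$ and integrating gives $nm\,\kappa(\{E\})\le2m$ for all $n$.

Next, for a polynomial $q$, we have $q(H_{\theta,n})_{kk}=q(H_{T^k\theta})_{00}$ unless $k$ is within $\deg q$ of an endpoint. The ergodic theorem, applied to the continuous function $\theta\mapsto\operatorname{tr}q(H_\theta)_{00}$, gives

$$
\frac1n\operatorname{tr}q(H_{\theta,n})\to m\int q\,d\kappa
$$

in the stated senses. Since $\kappa(\{E\})=0$, on a compact interval containing all the spectra we can squeeze the indicator of $(E,\infty)$ between polynomials whose $\kappa$-integrals are arbitrarily close. This proves (7), and hence (3).

Finally, $\mathcal N$ is continuous because $\kappa$ has no atoms. The group $\mu(C(\Theta,\mathbb Z))$ is countable, since $C(\Theta,\mathbb Z)$ is discrete in the separable space $C(\Theta)$. So the difference between a continuous branch of $\operatorname{rot}$ and $m(1-\mathcal N)$ is continuous with countable range, and is therefore constant. ∎

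## 4. Proof of Theorem B

### Step 1. The resolvent

Let $\delta=\operatorname{dist}(E,\Sigma_\mu)>0$. For almost every $\theta$, and hence on a dense set, we have $\|(H_\theta-E)\psi\|\ge\delta\|\psi\|$ for all $\psi\in\ell^2$. Since $\theta\mapsto H_\theta$ is strongly continuous, this holds for every $\theta$.

By self-adjointness, $G_\theta=(H_\theta-E)^{-1}$ exists and $\|G_\theta\|\le1/\delta$. It is strongly continuous in $\theta$, because $G_{\theta'}-G_\theta=G_{\theta'}(H_\theta-H_{\theta'})G_\theta$.

### Step 2. A continuous invariant Lagrangian subspace

For $v=(x,y)\in\mathbb C^{2m}$, let $u$ be the formal solution of $H_\theta u=Eu$ with $(Cu_0,u_{-1})=v$. Define

$$
L^\pm(\theta)=\{v:\ u_n\to0\text{ as }n\to\pm\infty\}.
$$

Then $A_E(\theta)L^\pm(\theta)=L^\pm(T\theta)$. The form $\omega$ is conserved along pairs of solutions, so it vanishes on each of $L^+(\theta)$ and $L^-(\theta)$. In particular, each has dimension at most $m$.

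Let $\chi$ be the indicator of $\{n\ge0\}$. The sequence $s=(H_\theta-E)(\chi u)$ vanishes except for

$$
s_{-1}=x,\qquad s_0=-C^*y .
$$

Put $\psi=G_\theta s\in\ell^2$. Then $w=\chi u-\psi$ is a formal solution. For $n<0$ we have $w_n=-\psi_n$, and for $n\ge0$ we have $u_n-w_n=\psi_n$. Therefore

$$
\Pi_\theta v:=(Cw_0,w_{-1})=(x-C\psi_0,\,-\psi_{-1})\tag{8}
$$

lies in $L^-(\theta)$, and $v-\Pi_\theta v$ lies in $L^+(\theta)$.

Thus $L^-(\theta)+L^+(\theta)=\mathbb C^{2m}$. It follows that both spaces have dimension $m$, that the sum is direct, and that $\Pi_\theta$ is the projection onto $L^-(\theta)$ along $L^+(\theta)$. By (8) and Step 1, $\Pi_\theta$ is continuous in $\theta$. So its range defines a continuous map $L^-:\Theta\to\mathrm{Lag}$.

### Step 3. The label

Take the lift $F$ with $p=0$, and put

$$
g(\theta)=m-F(\theta,L^-(\theta)),\qquad \phi(\theta,t)=\frac{e^{2\pi i\,t\,g(\theta)}}{D(L^-(\theta))}\quad(0\le t\le1).
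$$

By (1) and the invariance of $L^-$, we have $\phi(\theta,1)=\phi(T\theta,0)$. So $\phi$ is a continuous map $\widehat\Theta\to S^1$.

Along the flow line from $(\theta,0)$, the quantity $\frac1{2\pi}\arg\phi$ moves at bounded speed. In time $n$ it changes by

$$
\sum_{k=0}^{n-1}g(T^k\theta)=mn-F_n(\theta,L^-(\theta)).
$$

By (3), its asymptotic rate is $m\mathcal N(E)$ for almost every $\theta$. Hence $m\mathcal N(E)\in\mathfrak A(\Theta,T,\mu)$. It lies in $[0,m]$ because $\kappa$ is a probability measure. ∎

## 5. Two complements

Neither of the following is used above.

### General cocycles

Li and Wu also define the rotation number for any continuous $\omega$-preserving cocycle $A$ homotopic to the identity; compare Ruelle [16]. The chart $U$ gives a short proof of its existence.

Let $F$ be a lift of $A$, and consider a segment $\Lambda(t)=[I:(1-t)M+tM']$ in $U$. By (1), $e^{2\pi iF_n(\theta,\Lambda(t))}$ is a quotient formed from four polynomials in $t$, each of degree at most $m$ and without real zeros. The argument of each linear factor changes by less than $\pi$ along the segment. By density of $U$,

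$$
|F_n(\theta,\Lambda)-F_n(\theta,\Lambda')|\le2m\qquad\text{for all }\Lambda,\Lambda'\in\mathrm{Lag}.
$$

The functions $\max_\Lambda F_n(\theta,\Lambda)$ are subadditive over $T$ and bounded in absolute value by $n\|F\|_\infty$. Kingman's subadditive ergodic theorem now shows that $F_n/n$ converges to a constant for almost every $\theta$, uniformly in $\Lambda$.

### Variable and singular hopping

The next statement is the main theorem of [7] when $m=1$. For general $m$ it is also within the scope of the $K$-theoretic method [11, 12].

**Corollary.** *Theorem B holds for*

$$
(H_\theta u)_n=C(T^n\theta)^*u_{n-1}+f(T^n\theta)u_n+C(T^{n+1}\theta)u_{n+1},
$$

*where $C$ is any continuous $m\times m$ matrix function, invertible or not.*

*Proof.* Suppose first that $C$ takes values in $\mathrm{GL}_m(\mathbb C)$ and is homotopic there to a constant. Then lifts exist as before. Sections 3 and 4 apply, with $C(\theta)$ in place of $C$ in $A_E(\theta)$, and $C(T^k\theta)u_k$ in place of $Cu_k$.

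In general, let $H^\varepsilon_\theta$ be the operator with the $2m\times2m$ coefficients

$$
C^\varepsilon=\begin{pmatrix}C&\varepsilon I\\ \varepsilon I&0\end{pmatrix},\qquad 
\tilde f=\begin{pmatrix}f&0\\0&(E+1)I\end{pmatrix}.
$$

For $\varepsilon>0$, the matrix $C^\varepsilon$ is invertible, and it stays invertible as $C$ is scaled to $0$. So the first case applies to $H^\varepsilon_\theta$.

We have $H_\theta^0=H_\theta\oplus(E+1)$ and $\|H^\varepsilon_\theta-H^{\varepsilon'}_\theta\|\le2|\varepsilon-\varepsilon'|$. Hence, for $\varepsilon$ in some interval $[0,\varepsilon_0]$, the spectra avoid a fixed neighbourhood of $E$. By the Riesz formula, the spectral projection below $E$ is norm continuous in $\varepsilon$, uniformly in $\theta$.

Thus the label $\ell(\varepsilon)=2m\mathcal N^\varepsilon(E)$ is continuous on $[0,\varepsilon_0]$. It equals $m\mathcal N(E)$ at $\varepsilon=0$ and lies in $\mathfrak A(\Theta,T,\mu)$ for $\varepsilon>0$. This group is countable, since $C(\widehat\Theta,S^1)$ is separable and uniformly close maps have the same rate. So $\ell$ is constant, and $m\mathcal N(E)\in\mathfrak A(\Theta,T,\mu)$. ∎
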